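\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}

\title[The Picard index of a $\KK^*$-surface]
{A short proof of the Picard index formula for surfaces with torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Springer's formula for the Picard index of a
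normal rational projective $\KK^*$-surface. Eliminating generators in a
presentation, we show that the cokernel of the map from the divisor class
group to the sum of the local class groups is isomorphic to the torsion
part of the divisor class group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field of characteristic zero and $X$
a normal variety over $\KK$. The \emph{local class group} $\Cl(X,x)$ of a
point $x \in X$ is the divisor class group of its local ring. A class in
$\Cl(X)$ belongs to the Picard group exactly when it vanishes in every
local class group, and $[\Cl(X):\Pic(X)]$ is called the \emph{Picard index}
of $X$. Our purpose is to give a short proof of the following formula for
\emph{$\KK^*$-surfaces}, that is, surfaces with an effective action of the
multiplicative group.

\begin{theorem}[{Springer \cite[Thm.~1.1]{Sp}}]
\label{thm:formula}
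Every normal rational projective $\KK^*$-surface $X$ satisfies
\[
  [\Cl(X):\Pic(X)] \ = \ \frac{1}{|\Cl(X)^{\tors}|}\prod_{x\in X}|\Cl(X,x)|.
\]
\end{theorem}

In \cite{Sp}, the formula is the basis of a computer classification of log
del Pezzo $\KK^*$-surfaces of Picard number one; we do not revisit that
application. We obtain the formula by taking orders in a slightly more
precise statement.

\begin{theorem}
\label{thm:sequence}
Let $X$ be a normal rational projective $\KK^*$-surface. Then the direct
sum of its local class groups is finite, and the restriction map $\pi$ fits
into an exact sequence
\[
  0 \to \Pic(X) \to \Cl(X) \xrightarrow{\ \pi\ }
  \bigoplus_{x\in X}\Cl(X,x) \to \Cl(X)^{\tors} \to 0 .
\]
\end{theorem}

The only earlier proof of Theorem~\ref{thm:formula} known to us is the one
in \cite{Sp}.\footnote{We refer throughout to the arXiv version. We have
not seen the text of Springer's later thesis~\cite{SpThesis}.} It encodes
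$X$ by an integral matrix $P$ and reduces the formula to finding the order
of $\coker(\pi)$; see \cite[Prop.~2.7]{Sp}. We take over both of these
steps. The main work in \cite[Secs.~4--6]{Sp} is then to construct a second
matrix $\hat P$, separately for each of the four types of source and sink,
and to show by a sequence of reductions that the maximal minors of $P$ and
of $\hat P$ have the same greatest common divisor. We replace all of this
by the one-page proof of Proposition~\ref{prp:cokernel}, which uses neither
$\hat P$ nor minors and treats the four types together.

Relatives of Theorem~\ref{thm:sequence} occur in the study of Brauer
groups, going back for toric surfaces to DeMeyer and Ford \cite{DeFo}.
Using the intersection pairing on a resolution, Bright
\cite[Prop.~1, Cor.~5]{Br} identified the Brauer group of a Du Val del
Pezzo surface with $\Cl(X)^{\tors}$. Karmazyn, Kuznetsov and Shinder
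\cite[Prop.~4.4]{KaKuSh} extended this to normal rational projective
surfaces with rational singularities. These results compute the analogue of
$\coker(\pi)$ for the \emph{henselian} local rings, and their hypothesis
excludes $\KK^*$-surfaces such as the one in Example~\ref{exm:237}. For
projective toric surfaces whose ray generators span the lattice, So and
Song \cite[Cor.~4.5]{SoSo} express the Picard index as a determinant. They
pass from each cone to the next using primitivity of the common ray
generator, which is akin to our use of B\'ezout's identity below.

The idea of our proof is the following. The surface $X$ contains chains of
orbit closures $D_{i1},\dots,D_{in_i}$ joining the source to the sink, and
each $D_{ij}$ carries a pair of coprime integers $(l_{ij},d_{ij})$. In
$\coker(\pi)$, the local classes of $D_{ij}$ at its two ends are opposite,
so they give a single generator $c_{ij}$. The remaining relations say that
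\[
  l_{ij}c_{ij} = a, \qquad d_{ij}c_{ij} = b_i, \qquad b_0+\dots+b_r = 0,
\]
with $a$ independent of $i,j$ and $b_i$ independent of $j$. Coprimality
lets us eliminate $c_{ij}$, leaving the relation $l_{ij}b_i-d_{ij}a=0$.
Up to the sign of $a$, these relations are the columns of $P$. Thus
$\coker(\pi)$ is the cokernel of $P$, whereas $\Cl(X)$ is the cokernel of
its transpose.

Section~\ref{sec:background} states the textbook description of
$\KK^*$-surfaces and their class groups, which is our only geometric
input. Section~\ref{sec:cokernel} carries out the elimination. In
Section~\ref{sec:proof}, we deduce the two theorems and look at two
examples.

\tableofcontents

\section{Background on \texorpdfstring{$\KK^*$}{K*}-surfaces}
\label{sec:background}

We use the description of rational projective $\KK^*$-surfaces by defining
matrices, due to Hausen, Herppich and S\"u\ss\ \cite{HaHe,HaSu} and
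presented in \cite[Secs.~3.4, 5.4]{ArDeHaLa}. The underlying picture of
chains of orbits goes back to Orlik and Wagreich \cite{OrWa}. Our notation
stays close to that of \cite{Sp}.

\begin{construction}
\label{cns:matrix}
Let $r,n_0,\dots,n_r \geq 1$. For $0\le i\le r$ and $1\le j\le n_i$, take
coprime integers $l_{ij}\geq 1$ and $d_{ij}$ such that $d_{ij}/l_{ij}$
strictly decreases in $j$. Consider the lattices
\[
  N := (\ZZ e_0\oplus\dots\oplus\ZZ e_r\oplus\ZZ u)\,/\,\ZZ(e_0+\dots+e_r),
  \qquad M := N^*.
\]
A \emph{defining matrix} $P$ has as its columns, written in the basis
$e_1,\dots,e_r,u$ of $N$, the vectors $v_{ij} := l_{ij}e_i+d_{ij}u$
together with none, one or both of $v^+ := u$ and $v^- := -u$. The columns
are required to generate $N\otimes\QQ$ as a convex cone.

To treat the four possibilities together, we set, for every $i$,
\[
\begin{array}{lll}
  v_{i0} := v^+, & (l_{i0},d_{i0}) := (0,1), & \text{if $v^+$ is a column},
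  \\[3pt]
  v_{i,n_i+1} := v^-, & (l_{i,n_i+1},d_{i,n_i+1}) := (0,-1),
  & \text{if $v^-$ is a column}.
\end{array}
\]
Let $J_i$ be the set of those $j$ for which $v_{ij}$ is now defined. Then
\[
  v_{ij} = l_{ij}e_i+d_{ij}u, \qquad \gcd(l_{ij},d_{ij})=1
  \qquad\text{for all } j\in J_i.
\]
Each pair $e_i,u$ is part of a basis of $N$. In particular, all columns are
primitive.
\end{construction}

\begin{construction}
\label{cns:surface}
A defining matrix $P$ determines a simplicial fan $\Sigma$ in $N$. Its
maximal cones are the following pairwise distinct cones:
\[
\begin{array}{ll}
  \tau_{ij} := \cone(v_{ij},v_{i,j+1}), & \text{whenever } j,j+1\in J_i,
  \\[3pt]
  \sigma^+ := \cone(v_{01},\dots,v_{r1}), & \text{if $v^+$ is not a column},
  \\[3pt]
  \sigma^- := \cone(v_{0n_0},\dots,v_{rn_r}),
  & \text{if $v^-$ is not a column}.
\end{array}
\]
The toric variety $Z$ of $\Sigma$ has one Cox coordinate $T_v$ for each
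column $v$, and the monomials
$y_i := \prod_{j=1}^{n_i} T_{v_{ij}}^{\,l_{ij}}$ all have the same degree.
Choose a two-dimensional vector subspace $V\subseteq\KK^{r+1}$ on which any
two coordinates are linearly independent, and set
\[
  X(P,V) := \{(y_0,\dots,y_r)\in V\}\ \subseteq\ Z,
  \qquad D_v := X(P,V)\cap\{T_v=0\}.
\]
Linear equations for $V$ give the usual trinomial equations for $X(P,V)$.
\end{construction}

\begin{theorem}[{See \cite[Thm.~5.4.1.5, Props.~5.4.1.8, 3.2.5.4, 3.3.1.5]{ArDeHaLa}}]
\label{thm:background}
Up to isomorphism, every normal rational projective $\KK^*$-surface is of
the form $X=X(P,V)$. The $D_v$ are prime divisors on $X$ with the following
properties.
\begin{enumerate}[\normalfont(i)]
\item The group $\Cl(X)$ is generated by the classes $[D_v]$, with defining
relations $\sum_v\langle m,v\rangle[D_v]=0$ for $m\in M$. In other words,
$\Cl(X)\cong\coker(P^*)$, where $P^*$ is the transpose of $P$.
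\item For $x\in X$, the group $\Cl(X,x)$ is the quotient of $\Cl(X)$ by the
subgroup generated by the $[D_v]$ with $x\notin D_v$.
\end{enumerate}
\end{theorem}

From now on, $X=X(P,V)$. Write $[x,v]$ for the class of $D_v$ in
$\Cl(X,x)$. By (i) and (ii), the group $\Cl(X,x)$ is generated by the
$[x,v]$ with $x\in D_v$, with defining relations
\begin{equation}
\label{eq:local}
  \sum_{v\,:\,x\in D_v}\langle m,v\rangle\,[x,v] \ =\ 0, \qquad m\in M.
\end{equation}
Let $S\subseteq X$ be the set of points lying on at least two of the $D_v$.
The next lemma is standard; we include its proof for completeness.

\begin{lemma}
\label{lem:points}
The set $S$ consists of one point for each maximal cone of $\Sigma$, and
this point lies on $D_v$ if and only if $v$ is a generator of the cone. The
group $\Cl(X,x)$ is finite for $x\in S$ and trivial for $x\notin S$.
\end{lemma}

\begin{proof}
On the toric orbit of a cone of $\Sigma$, the vanishing coordinates $T_v$
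are those of its generators. So we have to intersect $X$ with the orbits of
the cones of dimension at least two. If two coordinates of a vector of $V$
vanish, then all do. Hence $X$ contains the one-point orbit of
$\sigma^\pm$ and misses the orbits of its proper faces of dimension at
least two. The orbit of $\tau_{ij}$ has character lattice
$\{e_i,u\}^\perp \subseteq M$, so $[y_k]_{k\neq i}$ identifies it with the
open torus of $\PP_{r-1}$. The vectors of $V$ with vanishing $i$-th
coordinate define exactly one point of this torus. This proves the first
assertion.

For $x\in S$, the vectors $v$ in \eqref{eq:local} are linearly independent,
so $\Cl(X,x)$ is finite. For $x\notin S$, there is at most one such $v$,
and it is primitive, so $\Cl(X,x)=0$.
\end{proof}

We denote the points belonging to $\tau_{ij}$ and $\sigma^\pm$ by $x_{ij}$
and $x^\pm$. If $x^+$ exists, we also write $x_{i0}:=x^+$ for every $i$,
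and if $x^-$ exists, we write $x_{in_i}:=x^-$. With this convention, for
$1\le j\le n_i$ the curve $D_{ij}:=D_{v_{ij}}$ contains exactly two points
of $S$, namely $x_{i,j-1}$ and $x_{ij}$.

\section{The cokernel of \texorpdfstring{$\pi$}{the restriction map}}
\label{sec:cokernel}

This section contains the main argument. We write down the obvious
presentation of $\coker(\pi)$ and turn it, in three reversible steps, into
a presentation of $\coker(P)$. All presentations are presentations of
abelian groups.

\begin{proposition}
\label{prp:cokernel}
The cokernel of the restriction map
$\pi\colon\Cl(X)\to\bigoplus_{x\in S}\Cl(X,x)$ is isomorphic to
$\coker(P)=N/\im(P)$.
\end{proposition}

\begin{proof}
The classes $[D_v]$ generate $\Cl(X)$. Hence $\coker(\pi)$ has the
generators $[x,v]$, where $x\in S\cap D_v$, subject to the relations
\eqref{eq:local} for each $x\in S$ and the relations
\begin{equation}
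\label{eq:global}
  \sum_{x\in S\cap D_v}[x,v] \ =\ 0 \qquad\text{for each column } v.
\end{equation}

\emph{Step 1: one generator for each $v_{ij}$.}
For $1\le j\le n_i$, relation \eqref{eq:global} for $v_{ij}$ has just two
terms. We use it up by merging these two generators into
\[
  c_{ij} \ :=\ [x_{ij},v_{ij}] \ =\ -[x_{i,j-1},v_{ij}].
\]
The other generators, if present, are renamed as
$c_{i0}:=[x_{i0},v^+]$ and $c_{i,n_i+1}:=-[x_{in_i},v^-]$. Now the
generators are the $c_{ij}$ with $j\in J_i$. Writing $s_i:=\min J_i$ and
$t_i:=\max J_i$, the remaining relations are, for all $m\in M$,
\begin{gather}
\label{eq:chain}
  \langle m,v_{ij}\rangle\,c_{ij} \ =\ \langle m,v_{i,j+1}\rangle\,c_{i,j+1}
  \qquad\text{whenever } j,j+1\in J_i,
  \\
\label{eq:ends}
  \sum_{i=0}^r\langle m,v_{is_i}\rangle\,c_{is_i} \ =\ 0,
  \qquad\qquad
  \sum_{i=0}^r\langle m,v_{it_i}\rangle\,c_{it_i} \ =\ 0.
\end{gather}
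Indeed, \eqref{eq:chain} is \eqref{eq:local} at the point of $\tau_{ij}$.
If $v^+$ is not a column, the first relation of \eqref{eq:ends} is
\eqref{eq:local} at $x^+$. If $v^+$ is a column, it reads
$\langle m,u\rangle\sum_i c_{i0}=0$ for all $m$, which is equivalent to
\eqref{eq:global} for $v^+$. The second relation arises in the same way
from $x^-$ or $v^-$.

\emph{Step 2: two constants along each chain.}
For fixed $i$, the pair $(\langle m,e_i\rangle,\langle m,u\rangle)$ takes
every value in $\ZZ^2$. So \eqref{eq:chain} says precisely that
$l_{ij}c_{ij}$ and $d_{ij}c_{ij}$ do not depend on $j\in J_i$. Adjoin these
two elements as new generators $a_i$ and $b_i$. Both relations of
\eqref{eq:ends} then become
\[
  \sum_{i=0}^r\langle m,e_i\rangle\,a_i
  \ +\ \langle m,u\rangle\sum_{i=0}^r b_i \ =\ 0, \qquad m\in M.
\]
Letting $m$ run through the basis dual to $e_1,\dots,e_r,u$, we see that
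this is equivalent to $a_0=\dots=a_r$ and $b_0+\dots+b_r=0$. Writing $a$
for the common value of the $a_i$, we have generators $a,b_i,c_{ij}$ with
defining relations
\begin{equation}
\label{eq:middle}
  b_0+\dots+b_r=0, \qquad
  l_{ij}c_{ij}=a, \qquad d_{ij}c_{ij}=b_i \qquad (j\in J_i).
\end{equation}

\emph{Step 3: eliminating the $c_{ij}$.}
If $p,q,l,d$ are integers with $pl+qd=1$, then for elements $a,b,c$ of any
abelian group
\[
  \bigl(\,lc=a \ \text{ and }\ dc=b\,\bigr)
  \quad\Longleftrightarrow\quad
  \bigl(\,c=pa+qb \ \text{ and }\ 0=lb-da\,\bigr),
\]
because the second system arises from the first by the unimodular matrix
$\left[\begin{smallmatrix} p & q\\ -d & l\end{smallmatrix}\right]$. Apply
this to each coprime pair $(l_{ij},d_{ij})$ in \eqref{eq:middle}. Then
$c_{ij}$ occurs in a single relation, which expresses it in terms of $a$
and $b_i$, so we may drop it along with that relation. What remains are the
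generators $a,b_0,\dots,b_r$ with defining relations
\begin{equation}
\label{eq:final}
  b_0+\dots+b_r=0, \qquad l_{ij}b_i-d_{ij}a=0 \qquad (j\in J_i).
\end{equation}
Under $b_i\mapsto e_i$ and $a\mapsto -u$, the first relation is the one
defining $N$, and the others are the columns $v_{ij}$ of $P$. Thus
\eqref{eq:final} presents $N/\im(P)$.
\end{proof}

\section{Proof of the theorems and examples}
\label{sec:proof}

It remains to compare $P$ with its transpose and to count. Afterwards, we
illustrate the argument on two surfaces.

\begin{proof}[Proof of Theorems~\ref{thm:formula} and~\ref{thm:sequence}]
By Theorem~\ref{thm:background}, we may take $X=X(P,V)$. By
Lemma~\ref{lem:points}, the sum of all local class groups is finite and
equals the sum over $S$. The kernel of $\pi$ consists of the locally
principal classes, so it is $\Pic(X)$.

The matrix $P$ has full row rank. Its Smith normal form therefore shows
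that $\coker(P)$ is isomorphic to the torsion part of $\coker(P^*)$.
Proposition~\ref{prp:cokernel} and Theorem~\ref{thm:background}~(i) give
\[
  \coker(\pi)\ \cong\ \coker(P)\ \cong\ \coker(P^*)^{\tors}
  \ \cong\ \Cl(X)^{\tors}.
\]
This is Theorem~\ref{thm:sequence}. Theorem~\ref{thm:formula} follows from
\[
  [\Cl(X):\Pic(X)] \ =\ |\im(\pi)|
  \ =\ \frac{1}{|\coker(\pi)|}\prod_{x\in X}|\Cl(X,x)|.
  \qedhere
\]
\end{proof}

\begin{example}
The surface of \cite[Ex.~3.1]{Sp} has $r=2$ and the four columns
\[
  v_{01}=e_0-u,\qquad v_{02}=e_0-2u,\qquad
  v_{11}=8e_1+7u,\qquad v_{21}=4e_2+3u.
\]
Here $S=\{x^+,x_{01},x^-\}$, with local class groups of orders $20$, $1$
and $12$. The relations \eqref{eq:final} are
\[
  b_0+b_1+b_2 \ =\ b_0+a \ =\ b_0+2a \ =\ 8b_1-7a \ =\ 4b_2-3a \ =\ 0.
\]
They amount to $a=b_0=0$, $b_1=-b_2$ and $4b_2=0$. So
$\coker(\pi)\cong\ZZ/4\ZZ$, and the Picard index is $20\cdot 12/4=60$, in
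agreement with \cite{Sp}.
\end{example}

\begin{example}
\label{exm:237}
The columns $2e_0+u$, $3e_1-u$, $7e_2-u$ and $v^-$ define the rational
$\KK^*$-surface
\[
  X \ =\ \{T_0^2+T_1^3+T_2^7=0\}\ \subseteq\ \PP(21,14,6,1).
\]
Its point $x^+=[0,0,0,1]$ is a non-rational singularity with trivial local
class group. The other three points of $S$ lie on $D_{v^-}$ and have local
class groups of orders $2$, $3$ and $7$. The relations \eqref{eq:final}
amount to $a=2b_0=3b_1=7b_2=b_0+b_1+b_2=0$, which define the trivial group.
Hence $\pi$ is surjective and the Picard index is $42$.
\end{example}

\end{document}
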